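\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\OPT}{\mathrm{OPT}_f}
\renewcommand{\epsilon}{\varepsilon}

\title{Random sets are not universal for submodular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is universal if, for every nonnegative submodular function, it contains a set whose value is a constant fraction of the maximum. Adamczyk, Ueltzen and Vondr\'ak constructed universal families of polynomial size with factor $1/4-\epsilon$, and left open whether independent random sets do as well. We prove that random sets achieve no constant factor unless there are exponentially many of them. In fact, for every $\delta>0$ there is $\gamma>0$ such that, with high probability, \emph{any} values in $[\delta,1-\delta]$ on $e^{\gamma n}$ random sets are attained by a symmetric submodular function with range $[0,1]$ and mean at least $1-\delta$. The proof uses analytic continuation to transfer counterexamples for bounded independence to random samples.

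We also show that adaptivity reduces the number of queries from polynomial to polylogarithmic. A deterministic algorithm achieves the factor $1/4-\epsilon$, or $1/2-\epsilon$ for symmetric functions, with $(\epsilon^{-1}\log n)^{O(1)}$ value queries. Achieving $1/4+\epsilon$ deterministically requires $\epsilon n-2$ queries.
\end{abstract}

\section{Introduction}

We study the maximization of a nonnegative submodular function\footnote{That is, $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T$. We call $f$ \emph{symmetric} if $f(S)=f(S^c)$ for all $S$. A \emph{connectivity function} is a symmetric submodular function with $f(\emptyset)=0$. It is automatically nonnegative.} $f:2^{[n]}\to\R_{\ge0}$ given by a value oracle. Write $\OPT=\max_S f(S)$, and let $\cU_n$ be the uniform distribution on $2^{[n]}$. Feige, Mirrokni and Vondr\'ak \cite{FMV} showed that a set drawn from $\cU_n$ has expected value at least $\OPT/4$, and at least $\OPT/2$ if $f$ is symmetric. They also showed that a factor $1/2+\epsilon$ requires exponentially many queries, even for symmetric functions. The factor $1/2$ is attained in general by a randomized algorithm \cite{BFNS} and by a deterministic one \cite{BF}. Both use at least $n$ queries.

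The random set needs no queries at all, and recent work asks what it costs to remove its randomness. Call a family of sets \emph{$c$-universal} if, for every nonnegative submodular $f$, it contains a set of value at least $c\cdot\OPT$. Chekuri, Ueltzen and Vondr\'ak \cite{CUV} found families of size $O(\log n)$ with $c=\Omega(1/\log n)$. They also showed that the support of a $k$-wise independent distribution can fail to achieve a constant. Adamczyk, Ueltzen and Vondr\'ak \cite{AUV} then used Gaussian rounding to construct $(1/4-\epsilon)$-universal families of size $n^{O(\epsilon^{-2}\log(1/\epsilon))}$.

The usual way to obtain such an object is to sample it. By a union bound, polynomially many random sets do work for any class of submodular functions with polynomial-size descriptions \cite{CUV}. For the class of all submodular functions, the following question is left open in \cite{AUV}.

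\medskip
\emph{Do polynomially many independent, uniformly random sets form a universal family?}
\medskip

Theorem 1.3 of \cite{AUV} gives a function whose values on such a sample are about half of its mean. This does not rule out even the factor $1/4$. There are other constructions that prescribe values on large families, but they do not apply here. The matroids of Balcan and Harvey \cite{BH} concern sparse sets, and the functions of Dobzinski and Vondr\'ak \cite{DV} raise values by a bounded factor.

A second question is how many queries a deterministic algorithm needs when it may adapt. For weighted \textsc{Max-Cut}, logarithmically many suffice below the factor $1/2$ of a random cut, and linearly many are needed above it \cite{PRW}. For submodular functions, a lemma of \cite{CUV} combined with a linear-query algorithm gives a factor $\Omega(1/d)$ with $O(dn^{1/d})$ queries. We know of no earlier constant factor with $n^{o(1)}$ queries.

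\subsection{Our results}

The first question has a negative answer for every constant factor and every subexponential sample size. Below, ``with high probability'' means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_t$ be independent samples from $\cU_n$.
\begin{enumerate}
\item[(a)] For every $\delta>0$ there is $\gamma>0$ such that, if $t\le e^{\gamma n}$, then with high probability some nonzero connectivity function $f$ satisfies
\[
\max_{j\in[t]} f(A_j)\le\delta\,\E_{R\sim\cU_n}[f(R)].
\]
\item[(b)] For every $\gamma\in(0,1]$, if $t\ge e^{\gamma n}$, then with high probability the family is $\gamma$-universal.
\end{enumerate}
\end{theorem}

So a constant factor takes $2^{\Theta(n)}$ random sets, while the structured families of \cite{AUV} have polynomial size. Part (b) is easy. Part (a) follows from a stronger statement, which says that submodularity places almost no constraint on the values at the sample.

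\begin{theorem}\label{thm:interpolation}
For every $\delta\in(0,1/2)$ there is $\gamma>0$ such that $t\le e^{\gamma n}$ independent samples $A_1,\dots,A_t$ from $\cU_n$ have the following property with high probability. For all $v_1,\dots,v_t\in[\delta,1-\delta]$ there is a connectivity function $f:2^{[n]}\to[0,1]$ with
\[
f(A_j)=v_j\quad\text{for all } j\in[t],\qquad\text{and}\qquad \E_{R\sim\cU_n}[f(R)]\ge1-\delta .
\]
\end{theorem}

For the second question, we show that the guarantee of the random set can be matched deterministically with polylogarithmically many queries, and that $1/4$ is the threshold for this.

\begin{theorem}\label{thm:adaptive}
Let $n\ge2$ and $\epsilon\in(0,1/4)$.
\begin{enumerate}
\item[(a)] There is a deterministic algorithm that, for every nonnegative submodular $f$, makes $O(\epsilon^{-6}\log^{50}n)$ value queries and returns a set of value at least $(1/4-\epsilon)\OPT$. If $f$ is symmetric, the value is at least $(1/2-\epsilon)\OPT$.
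\item[(b)] A deterministic algorithm needs at least $\log_2n-1$ queries for any positive factor, and at least $\epsilon n-2$ queries for the factor $1/4+\epsilon$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remark.} We have not optimized the exponents in Theorem~\ref{thm:adaptive}, and our $\gamma$ is extremely small as a function of $\delta$. We do not determine how fast the factor of polynomially many random sets tends to zero. We also prove no new lower bound on the size of an \emph{arbitrary} universal family.

\subsection{AI usage statement}

The results and the text of this paper were produced by an AI system. They have not been refereed.

\subsection{Organization of the paper}

Section~\ref{sec:outline} explains the approach and states the main lemmas. Section~\ref{sec:learning} gives consequences for uniform convergence and learning. Section~\ref{sec:proofs} contains the proofs, except for the standard ingredients collected in Appendix~\ref{app}.

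\section{Outline of the Approach}\label{sec:outline}

We identify a set $S$ with the sign vector $x_S$ that equals $+1$ exactly on $S$, and write $\chi_j=x_{A_j}$. A function $h$ on $\{\pm1\}^N$ is identified with its multilinear extension to $[-1,1]^N$. If $h$ is submodular, then $\partial_a\partial_bh\le0$ on this cube. Conversely, a smooth function with nonpositive mixed second derivatives restricts to a submodular function on the vertices.

\subsection{Overview of the Technique}

\paragraph{A finite gadget.}
We start from the Reed--Muller construction of \cite{CUV}. It gives a connectivity function $h$ on a constant number $N$ of elements, and a $15$-wise independent distribution $\cD$ under which $h$ is much smaller than its mean. We want each $A_j$ to look to $h$ like a sample from $\cD$, and a typical set to look like a uniform sample.

\paragraph{A dictatorship test.}
View an element $i\in[n]$ as the point $(\chi_1(i),\dots,\chi_t(i))$ of the cube $\{\pm1\}^t$, so that $A_j$ becomes the $j$th coordinate function. Suppose the ground set were the whole cube. We could then choose $N$ points whose $t$ columns are independent samples from $\cD$, and average $h$ over these tuples. This is a dictatorship test in the style of Austrin and Mossel \cite{AM}. But we have only $n$ points in a cube of huge dimension, and such tuples are not available. We therefore put \emph{signed} weights on the tuples that we have. The difficulty is to preserve submodularity.

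\paragraph{Analytic continuation.}
Draw each column from $\cD$ with probability $z$, and uniformly otherwise. The value of the test is a polynomial in $z$. Its $k$th coefficient involves only $k$ coordinates at a time, so it can be read from our $n$ points. We show that this polynomial is bounded on a fixed complex neighborhood of $[0,1)$, and that the same holds for each second derivative of the test. The value at a point near $1$ is therefore close to a fixed linear combination of the first few coefficients, as in Barvinok's interpolation method \cite{Bar}. The resulting function violates submodularity by a uniformly small amount. Adding a small multiple of $|S|(n-|S|)$ removes the violation.

\paragraph{Gating.}
With exponentially many coordinates, the sampling errors could add up. So we smoothly switch off each coordinate that has no noticeable correlation with the argument of the function. Only a bounded number stay on. The switches contribute new second derivatives, and $15$-wise independence makes these negligible.

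\paragraph{Boosting.}
The algorithm of Theorem~\ref{thm:adaptive} is a local search in the spirit of \cite{FMV}, but it flips large blocks of elements. Any constant-factor algorithm can be used to find an improving block. Arranging the elements in a square grid reduces the problem to $\sqrt n$ elements at a constant loss in the factor, and the local search recovers that loss. The recursion has depth $\log\log n$.

\subsection{Transference from bounded independence}\label{sec:transfer}

A distribution on $\{\pm1\}^N$ is \emph{$15$-wise independent} if any $15$ coordinates are independent and uniform. Throughout, $N\ge16$.

\begin{lemma}\label{lem:gadget}
For every $\delta>0$ there are $N$, a connectivity function $h:\{\pm1\}^N\to[0,1]$, and a $15$-wise independent distribution $\cD$ such that $\E_\cD[h]\le\delta$ and $\E_{\cU_N}[h]\ge1-\delta$.
\end{lemma}

For $\alpha\subseteq[t]$ and $x\in\R^n$, put
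\[
\chi_\alpha=\prod_{j\in\alpha}\chi_j,\qquad \hat x(\alpha)=\frac1n\sum_{i=1}^nx_i\chi_\alpha(i),\qquad \bar x=\hat x(\emptyset).
\]
Call $A_1,\dots,A_t$ \emph{$(L,\beta)$-unbiased} if $|\hat\1(\alpha)|\le\beta$ whenever $1\le|\alpha|\le L$, where $\1$ is the all-ones vector. Our main technical result is deterministic.

\begin{theorem}\label{thm:transfer}
Let $h:\{\pm1\}^N\to[0,1]$ be a connectivity function, let $\cD$ be $15$-wise independent, and let $\delta\in(0,1)$. There are an integer $L$ and a number $\beta>0$ such that the following holds for all $n$ and $t$. If $A_1,\dots,A_t\subseteq[n]$ is $(L,\beta)$-unbiased and
\[
\E_\cD[h]+\delta\le v_j\le\E_{\cU_N}[h]-\delta\qquad(j\in[t]),
\]
then some connectivity function $f:2^{[n]}\to[0,1]$ satisfies:
\begin{enumerate}
\item[(i)] $f(A_j)=v_j$ for all $j$;
\item[(ii)] $f(S)\ge\E_{\cU_N}[h]-\delta$ for every $S$ such that $|\hat x_S(\alpha)|\le\beta$ for all $|\alpha|<L/2$.
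\end{enumerate}
\end{theorem}

Let $1+\Delta$ be the density of $\cD$ with respect to the uniform distribution. Then
\begin{equation}\label{eq:Delta}
\Delta(\sigma)=\sum_{c\subseteq[N],\ |c|\ge16}\hat\Delta(c)\prod_{a\in c}\sigma_a,\qquad|\hat\Delta(c)|\le1 .
\end{equation}
Let $\Omega\subset\mathbb C$ be the interior of the convex hull of the disc $\{|z|\le2^{-N}\}$ and the point $1$. It contains $[0,1)$.

For a finite set $J$, we write $\omega$ for a sign matrix with rows $\omega_a\in\{\pm1\}^J$, $a\in[N]$, and columns $\omega^j\in\{\pm1\}^N$, $j\in J$. The key estimate is the following. Its bound does not depend on $|J|$.

\begin{lemma}\label{lem:complex}
Let $Z\subseteq[N]$ with $|Z|\le2$. Fix the rows $\omega_a$, $a\in Z$, arbitrarily, and let the other rows be independent and uniform. Let $y_a:\{\pm1\}^J\to[-1,1]$ for $a\notin Z$, and let $r_j\in[0,1]$ for $j\in J$. Then
\[
g(z)=\E\Big[\prod_{a\notin Z}y_a(\omega_a)\prod_{j\in J}\big(1+zr_j\Delta(\omega^j)\big)\Big]
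\]
satisfies $|g(z)|\le1$ for all $z\in\Omega$.
\end{lemma}

We combine it with two standard facts. The second is a form of Finner's inequality \cite{Fin}.

\begin{lemma}\label{lem:continuation}
For all $q\in(0,1)$ and $\eta>0$ there are $K\ge1$ and $W_0,\dots,W_K\in\R$ such that every real polynomial $g(z)=\sum_kg_kz^k$ with $|g|\le1$ on $\Omega$ satisfies $\big|g(q)-\sum_{k\le K}W_kg_k\big|\le\eta$.
\end{lemma}

\begin{lemma}\label{lem:holder}
Let $z_1,\dots,z_m$ range over finite sets. Let each $u_a$ be a nonnegative function of a specified subset of these variables, and suppose that every variable belongs to at least $p\ge1$ of the subsets. Then $\sum_{z}\prod_au_a\le\prod_a\|u_a\|_p$, where $\|u_a\|_p^p$ is the sum of $u_a^p$ over the variables of $u_a$.
\end{lemma}

\subsection{Boosting and recursion on a grid}

For the adaptive algorithm it suffices to treat connectivity functions. We use one lemma of \cite{CUV} and one new lemma.

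\begin{lemma}[{\cite[Section 2.3]{CUV}}]\label{lem:grid}
Let $g$ be a connectivity function on $V$, and let $\cP_1,\dots,\cP_d$ be partitions of $V$. Let $R_l$ be a uniformly random union of parts of $\cP_l$. Then every union $S$ of parts of the common refinement satisfies $g(S)\le2\sum_{l=1}^d\E[g(R_l)]$.
\end{lemma}

\begin{lemma}\label{lem:boost}
Suppose a deterministic algorithm achieves the factor $c\in(0,1)$ with $Q$ queries for all connectivity functions on $V$. Let $\epsilon\in(0,1/2)$, and let $k$ be an integer with $(1-c)^k\le\epsilon$. Then a deterministic algorithm achieves the factor $1/2-\epsilon$ for these functions with at most $4^{k+1}(Q+1)/\epsilon$ queries.
\end{lemma}

\section{Uniform convergence and learning}\label{sec:learning}

Let $\mathcal C_n$ be the class of submodular functions $2^{[n]}\to[0,1]$. Theorem~\ref{thm:interpolation} shows that uniform convergence fails for $\mathcal C_n$ by the largest possible margin.

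\begin{corollary}\label{cor:learning}
Let $A_1,\dots,A_t$ be $t=2^{o(n)}$ independent samples from $\cU_n$, and fix $\delta\in(0,1/2)$. With high probability,
\[
\sup_{f\in\mathcal C_n}\Big(\E_{\cU_n}[f]-\frac1t\sum_{j}f(A_j)\Big)\ge1-2\delta
\qquad\text{and}\qquad
\E_{\sigma}\sup_{f\in\mathcal C_n}\frac1t\sum_j\sigma_jf(A_j)\ge\frac12-\delta,
\]
where $\sigma$ is uniform in $\{\pm1\}^t$.
\end{corollary}

\begin{proof}
For the first bound, take $v_j=\delta$ for all $j$. For the second, take $v_j=1-\delta$ when $\sigma_j=1$, and $v_j=\delta$ otherwise.
\end{proof}

The class $\mathcal C_n$ is learnable under $\cU_n$ to any fixed $\ell_2$ error from $O(\log n)$ random examples \cite{FKV}. Empirical risk minimization over $\mathcal C_n$, however, can fail after exponentially many examples. If the target is the constant $\delta$, then some hypothesis in $\mathcal C_n$ fits every example exactly and has $\ell_1$ error at least $1-2\delta$.

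Combining a few random sets does not restore universality either. If $f$ is a connectivity function with $f(A_j)=\delta$ for all $j$, then Lemma~\ref{lem:grid} shows that every Boolean combination of $d$ of the sets has value at most $d\delta$.

Finally, Theorem~\ref{thm:transfer} shows that correlations such as those in the Gaussian families of \cite{AUV} are necessary. For every $c>0$ there are $L$ and $\beta>0$ such that no $(L,\beta)$-unbiased family of at least $L$ sets is $c$-universal. Indeed, apply the theorem to the gadget of Lemma~\ref{lem:gadget} with all $v_j$ small, and note that (ii) applies to $x_S=\chi_\alpha$ with $|\alpha|=\lceil L/2\rceil$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Analysis of the test in the complex plane}

\begin{proof}[Proof of Lemma~\ref{lem:complex}]
Fix $z\in\Omega$. Since $\Omega$ is convex and contains $0$, we have $zr_j\in\Omega$. So we can write $zr_j=\lambda_j+(1-\lambda_j)2^{-N}\zeta_j$ with $\lambda_j\in[0,1]$ and $|\zeta_j|\le1$. Setting $\hat\Delta(c)=0$ for $|c|\le15$, we get from \eqref{eq:Delta}
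\[
1+zr_j\Delta(\sigma)=\lambda_j\big(1+\Delta(\sigma)\big)+(1-\lambda_j)\,2^{-N}\sum_{c\subseteq[N]}\Big(1+\zeta_j\hat\Delta(c)\prod_{a\in c}\sigma_a\Big).
\]
This is a convex combination. Hence $g(z)$ is a convex combination of expressions of the form
\begin{equation}\label{eq:types}
\E\Big[\prod_{a\notin Z}y_a(\omega_a)\prod_{j\in J_1}\big(1+\Delta(\omega^j)\big)\prod_{j\in J_2}\Big(1+\kappa_j\prod_{a\in c_j}\omega^j_a\Big)\Big],
\end{equation}
where $J=J_1\sqcup J_2$, $|\kappa_j|\le1$ and $|c_j|\ge16$. (When $\kappa_j=0$, take $c_j=[N]$.) It suffices to bound \eqref{eq:types} by $1$ in absolute value.

Condition on the columns in $J_1$. Each $y_a$ becomes a function on $\{\pm1\}^{J_2}$, and its Fourier coefficients $\hat y_a$ have $\ell_2$ norm at most $1$. Expand the last product in \eqref{eq:types} and integrate over the columns in $J_2$, leaving out the product over $J_1$. The result has absolute value at most
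\[
\sum_{e\in\{0,1\}^{J_2}}\ \prod_{a\notin Z}\big|\hat y_a(\{j\in J_2:e_j=1,\ a\in c_j\})\big| .
\]
The factor indexed by $a$ is a function of the variables $e_j$ with $a\in c_j$, and each $e_j$ occurs in at least $14$ factors. By Lemma~\ref{lem:holder} with $p=2$, the sum is at most $1$.

The remaining weight $\prod_{j\in J_1}(1+\Delta(\omega^j))$ is nonnegative. Its expectation is $1$, because $\cD$ is pairwise independent and at most two rows are fixed. This proves the lemma.
\end{proof}

\subsection{Construction of the function}

We now fix the data of Theorem~\ref{thm:transfer} and choose parameters in the following order.
\begin{itemize}
\item Put $\xi=\delta/5$, $q=1-\xi$, $B=N^22^N$ and $\eta=\xi/(4B)$.
\item Take $K$ and $W_0,\dots,W_K$ from Lemma~\ref{lem:continuation}.
\item Fix a smooth even function $\psi:\R\to[0,1]$ that is $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. The letter $C$ denotes constants that depend only on $N$, $K$, the $W_k$ and $\psi$.
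\item Take $\theta\in(0,1/2)$ sufficiently small, and put $L=\lceil2K/\theta^2\rceil>2K$.
\item Take $\beta\le\min\{\theta^2/2,\ 2^{-L-1},\ \xi/N\}$ sufficiently small.
\end{itemize}
None of these depends on $n$ or $t$.

Let $\tau_1,\dots,\tau_t\in[0,1]$ be arbitrary for now. Let $\bi=(i_1,\dots,i_N)$ be uniform in $[n]^N$. For $j\in[t]$ and $I\subseteq[t]$, define
\begin{align*}
\Delta_j(\bi)&=\tau_j\,\Delta\big(\chi_j(i_1),\dots,\chi_j(i_N)\big),&
b_I(x)&=\E_\bi\Big[h(x_{i_1},\dots,x_{i_N})\prod_{j\in I}\Delta_j(\bi)\Big],\\
s_j(x)&=1-\prod_{\alpha\ni j,\ |\alpha|\le K}\big(1-\psi(\hat x(\alpha)/\theta)\big),&
s_I(x)&=\prod_{j\in I}s_j(x).
\end{align*}
We call $s_j(x)\in[0,1]$ the \emph{gate} of $j$. The main part of our function is
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_{I\subseteq[t],\ |I|\le K}W_{|I|}\,s_I(x)\,b_I(x).
\end{equation}
It is smooth on $\R^n$. It is also even, because $h$ and $\psi$ are even.

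For $x\in[-1,1]^n$, let $\cA(x)$ be the collection of sets $\alpha$ with $1\le|\alpha|\le K$ and $|\hat x(\alpha)|\ge\theta$. Let $J=J(x)$ be the union of these sets. Every gate $s_j$ with $j\notin J$ vanishes on a neighborhood of $x$. So near $x$, only the sets $I\subseteq J$ contribute to \eqref{eq:Phi}. Define $\pi:[n]\to\{\pm1\}^J$ by $\pi(i)=(\chi_j(i))_{j\in J}$.

\begin{lemma}\label{lem:local}
For every $x\in[-1,1]^n$:
\begin{enumerate}
\item[(a)] $|\cA(x)|\le2/\theta^2$, and hence $|J|\le L$;
\item[(b)] for uniform $i\in[n]$, each value of $\pi(i)$ has probability within a factor $1\pm2^L\beta$ of $2^{-|J|}$;
\item[(c)] $\sum_{\alpha\subseteq J}\hat u(\alpha)^2\le2$ for every $u\in[-1,1]^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the inner product $\frac1n\sum_iu_iu'_i$, and note that $\chi_\alpha\chi_{\alpha'}=\chi_{\alpha\triangle\alpha'}$. Let $m=|\cA(x)|$. With suitable signs,
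\[
m\theta\le\Big\langle x,\sum_{\alpha\in\cA(x)}\pm\chi_\alpha\Big\rangle\le\sqrt{m+m^2\beta}.
\]
Since $\beta\le\theta^2/2$, this gives (a). The Fourier coefficients of the density of $\pi(i)$ are the numbers $\hat\1(\alpha)$, $\alpha\subseteq J$, which gives (b). The Gram matrix of $(\chi_\alpha)_{\alpha\subseteq J}$ has operator norm at most $1+2^L\beta\le2$, which gives (c).
\end{proof}

By (b), $\pi$ is onto. Let $y(w)\in[-1,1]$ be the average of $x$ over $\pi^{-1}(w)$. For an $N\times J$ sign matrix $\omega$, put
\[
p(\omega)=\prod_{j\in J}\big(1+q\,s_j(x)\,\tau_j\,\Delta(\omega^j)\big).
\]
This is a probability density with respect to the uniform distribution. Therefore
\[
G(x):=\E_\omega\big[h(y(\omega_1),\dots,y(\omega_N))\,p(\omega)\big]\in[0,1].
\]
The number $G(x)$ is the value of the ideal test on the coordinates in $J$.

\subsection{Values and second derivatives}

\begin{lemma}\label{lem:hessian}
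For every $x\in[-1,1]^n$ and all $i\ne i'$,
\[
|\Phi(x)-G(x)|\le\xi\qquad\text{and}\qquad n^2\,\partial_i\partial_{i'}\Phi(x)\le\xi .
\]
\end{lemma}

\begin{proof}
Fix $x$, and write $s_I=s_I(x)$. All sets $I$ below are subsets of $J$. Since $h$ is multilinear, differentiation gives
\begin{align*}
n\,\partial_ib_I&=\sum_a\E\Big[(\partial_ah)(x_{i_1},\dots,x_{i_N})\prod_{j\in I}\Delta_j(\bi)\ \Big|\ i_a=i\Big],\\
n^2\,\partial_i\partial_{i'}b_I&=\sum_{a\ne a'}\E\Big[(\partial_a\partial_{a'}h)(x_{i_1},\dots,x_{i_N})\prod_{j\in I}\Delta_j(\bi)\ \Big|\ i_a=i,\ i_{a'}=i'\Big].
\end{align*}
Expand $h$ in monomials, whose coefficients are at most $1$ in absolute value. Then each of $b_I$, $n\partial_ib_I$ and $n^2\partial_i\partial_{i'}b_I$ is a linear combination of \emph{moments}
\begin{equation}\label{eq:moment}
m_I=\E\Big[\prod_{a\in T}x_{i_a}\prod_{j\in I}\Delta_j(\bi)\ \Big|\ (i_a)_{a\in Z}\Big],\qquad T\subseteq[N]\setminus Z,
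\end{equation}
where $|Z|=0,1,2$ respectively. The coefficients of the combination do not depend on $I$, and their absolute values sum to at most $B$.

\paragraph{Step 1: the terms with no derivative of a gate.}
Fix one moment, that is, fix $Z$, $T$ and $(i_a)_{a\in Z}$. Its counterpart on the cube is
\[
\tilde m_I=\E_\omega\Big[\prod_{a\in T}y(\omega_a)\prod_{j\in I}\tau_j\Delta(\omega^j)\Big],
\]
where $\omega_a=\pi(i_a)$ for $a\in Z$, and the other rows are independent and uniform. Conditioning on $\pi(i_1),\dots,\pi(i_N)$ shows that $m_I$ is the same expression with the free rows distributed as $\pi(i)$ for a uniform $i$. For $|I|\le K$ the integrand is at most $2^{NK}$ in absolute value, so Lemma~\ref{lem:local}(b) gives $|m_I-\tilde m_I|\le N2^{NK}2^L\beta$. There are at most $2^L$ sets $I$. Hence, for small enough $\beta$,
\[
\sum_{|I|\le K}|W_{|I|}|\,|m_I-\tilde m_I|\le\eta .
\]

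The polynomial $g(z)=\sum_{I\subseteq J}z^{|I|}s_I\tilde m_I$ is the one in Lemma~\ref{lem:complex}, with $r_j=s_j\tau_j$ and with each $y_a$ equal to $y$ or to $1$. Applying Lemma~\ref{lem:continuation} to it, we obtain
\[
\Big|\sum_{|I|\le K}W_{|I|}s_Im_I-\E_\omega\Big[\prod_{a\in T}y(\omega_a)\,p(\omega)\Big]\Big|\le2\eta .
\]
We now recombine the moments and use $2B\eta=\xi/2$. With $Z=\emptyset$, we get $|\Phi(x)-G(x)|\le\xi/2$, which proves the first claim. With $|Z|=2$, we get that $\sum_{|I|\le K}W_{|I|}s_I\,n^2\partial_i\partial_{i'}b_I$ is within $\xi/2$ of
\[
\sum_{a\ne a'}\E_\omega\Big[(\partial_a\partial_{a'}h)\big(y(\omega_1),\dots,y(\omega_N)\big)\,p(\omega)\ \Big|\ \omega_a=\pi(i),\ \omega_{a'}=\pi(i')\Big].
\]
This is nonpositive, because $p\ge0$ and $h$ is submodular. Thus
\begin{equation}\label{eq:mainterm}
\sum_{|I|\le K}W_{|I|}s_I\,n^2\partial_i\partial_{i'}b_I\le\xi/2 .
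\end{equation}

\paragraph{Step 2: the size of the derivatives of the gates.}
Near $x$, the gate $s_j$ is a multilinear function of the quantities $\psi(\hat x(\alpha)/\theta)$ with $\alpha\in\cA(x)$. There are at most $2/\theta^2$ of them, and the first and second derivatives of $s_j$ with respect to them are bounded by $1$. Also, $\hat x(\alpha)$ is linear in $x$ with $n|\partial_i\hat x(\alpha)|=1$. For $|I|\le K$, the chain and product rules give
\begin{equation}\label{eq:gates}
n|\partial_is_I|\le C\theta^{-3},\qquad n^2|\partial_i\partial_{i'}s_I|\le C\theta^{-6}.
\end{equation}
Call $j\in J$ \emph{weak} if $|\hat x(\alpha)|\le2\theta$ for all $\alpha\ni j$ with $|\alpha|\le K$. If $j\in J$ is not weak, then $s_j=1$ on a neighborhood of $x$. So the derivatives of $s_I$ vanish at $x$ unless $I$ contains a weak index.

\paragraph{Step 3: the terms that contain a weak index.}
We claim that every moment with $|Z|\le1$ satisfies
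\begin{equation}\label{eq:weak}
\sum_{\substack{|I|\le K\\ I\text{ contains a weak index}}}|m_I|\le C\theta^{15/2}.
\end{equation}
For $a\notin Z$, put $x^a=x$ if $a\in T$, and $x^a=\1$ otherwise. Let $I=\{j_1,\dots,j_k\}$, where $k\le K$ and $j_1$ is weak. Substitute \eqref{eq:Delta} in \eqref{eq:moment}. The free indices $i_a$ are independent, so
\[
|m_I|\le\sum_{c_1,\dots,c_k}\ \prod_{a\notin Z}\big|\widehat{x^a}(\{j_l:a\in c_l\})\big| ,
\]
where each $c_l\subseteq[N]$ has at least $16$ elements.

There are at most $C$ choices of $k$ and $c_1,\dots,c_k$. Fix one, and let $j_1$ range over the weak indices and $j_2,\dots,j_k$ over $J$. Let $u_a$ be the function of $(j_l)_{l:\,a\in c_l}$ that equals the factor indexed by $a$ when these indices are distinct, and $0$ otherwise. Each set arises from at most $K!$ tuples, so Lemma~\ref{lem:local}(c) gives $\|u_a\|_2^2\le2\,K!$. We always have $\|u_a\|_\infty\le1$. If $a\in c_1$, then $\|u_a\|_\infty\le2\theta$, because $j_1$ is weak and $\beta\le2\theta$. Since $\|u_a\|_4^4\le\|u_a\|_\infty^2\|u_a\|_2^2$, we conclude that
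\[
\|u_a\|_4\le C\quad\text{for all }a\notin Z,\qquad\|u_a\|_4\le C\theta^{1/2}\quad\text{for }a\in c_1\setminus Z .
\]
Every variable $j_l$ occurs in at least $15$ of the functions $u_a$, and $|c_1\setminus Z|\ge15$. Lemma~\ref{lem:holder} with $p=4$ now gives \eqref{eq:weak}.

\paragraph{Step 4: conclusion.}
The terms of $n^2\partial_i\partial_{i'}\Phi$ that do not appear in \eqref{eq:mainterm} are
\[
n^2\sum_{|I|\le K}W_{|I|}\big(b_I\,\partial_i\partial_{i'}s_I+\partial_is_I\,\partial_{i'}b_I+\partial_{i'}s_I\,\partial_ib_I\big).
\]
By Step 2, only sets $I$ with a weak index contribute. By \eqref{eq:gates} and \eqref{eq:weak}, the sum is at most $C\theta^{-6}\theta^{15/2}=C\theta^{3/2}$ in absolute value. We choose $\theta$ so that this is at most $\xi/2$. Together with \eqref{eq:mainterm}, this proves the second claim.
\end{proof}

\subsection{Prescribing the values on a random sample}

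\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Define
\[
f(x)=\frac{\Phi(x)+\frac\xi2\,(1-\bar x^2)}{1+2\xi}.
\]
We have $n^2\partial_i\partial_{i'}(1-\bar x^2)=-2$. By Lemma~\ref{lem:hessian}, all mixed second derivatives of $f$ are nonpositive on $[-1,1]^n$, so $f$ is submodular on $\{\pm1\}^n$. It is symmetric because $\Phi$ is even. At $x=-\1$ we have $J=\emptyset$, since $\beta<\theta$. Hence $\Phi(-\1)=W_0h(-\1)=0$, and $f$ is a connectivity function. Lemma~\ref{lem:hessian} and $0\le G\le1$ also give
\[
f\le1\qquad\text{and}\qquad|f-G|\le4\xi .
\]
All of this holds for every choice of the numbers $\tau_j$.

Let $S$ be as in (ii). As $K<L/2$, we have $J(x_S)=\emptyset$. Therefore $G(x_S)=h(\bar x_S,\dots,\bar x_S)$, which is within $N\beta\le\xi$ of $h(0)=\E_{\cU_N}[h]$. This proves (ii).

Now let $x=\chi_j$. Then $\hat x(\{j\})=1$, and $|\hat x(\alpha)|\le\beta$ for all other $\alpha$ with $|\alpha|\le K$. So $J=\{j\}$, $s_j=1$ and $y(w)=w$, which gives
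\[
G(\chi_j)=(1-q\tau_j)\,\E_{\cU_N}[h]+q\tau_j\,\E_\cD[h].
\]
Moreover, $\Phi(\chi_j)=W_0b_\emptyset(\chi_j)+W_1b_{\{j\}}(\chi_j)$. Thus $f(A_j)$ is an affine function of $\tau_j$ and does not depend on any other $\tau_{j'}$. It is at least $\E_{\cU_N}[h]-4\xi$ at $\tau_j=0$, and at most $\E_\cD[h]+5\xi$ at $\tau_j=1$. Since $5\xi=\delta$, we can choose each $\tau_j$ so that $f(A_j)=v_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation} and Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:gadget} and Theorem~\ref{thm:transfer}, both with $\delta/4$ in place of $\delta$. Put $\gamma=\beta^2/(4L)$.

For $\alpha\ne\emptyset$, the signs $\chi_\alpha(i)$, $i\in[n]$, are independent and uniform. By Hoeffding's inequality and a union bound, the sample fails to be $(L,\beta)$-unbiased with probability at most
\[
2(t+1)^Le^{-\beta^2n/2}\le2^{L+1}e^{-\beta^2n/4}.
\]
Fix an unbiased sample. All values in $[\delta,1-\delta]$ are admissible in Theorem~\ref{thm:transfer}, so it provides a function $f$ with $f(A_j)=v_j$. For $R\sim\cU_n$, the same union bound shows that $R$ satisfies the condition in (ii) with probability $1-o(1)$. In that case $f(R)\ge1-\delta/2$. So $\E[f(R)]\ge1-\delta$ for large $n$, which proves Theorem~\ref{thm:interpolation}.

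For Theorem~\ref{thm:main}(a), use Theorem~\ref{thm:interpolation} with $\delta'=\min\{\delta/2,1/4\}$ and $v_j=\delta'$ for all $j$.
\end{proof}

\subsection{The adaptive algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Let $g$ be a connectivity function on $V$ with maximum $M=g(O)$. We maintain a set $S$, initially empty, and repeat the following phase.

Put $d(X)=g(S\triangle X)-g(S)$. This function is submodular on the subsets of $S$ and on the subsets of $S^c$, and $d(\emptyset)=0$. For a partition $\cP$ that refines $\{S,S^c\}$, let $\Psi(\cP)=\sum_{P\in\cP}d(P)$. Write $\cP\vee T$ for the common refinement of $\cP$ and $\{T,T^c\}$. Then
\[
\lambda_\cP(T):=\Psi(\cP\vee T)-\Psi(\cP)=\sum_{P\in\cP}\big(d(P\cap T)+d(P\setminus T)-d(P)\big)
\]
is a connectivity function on $V$. Start from $\cP_0=\{S,S^c\}$. For $l=0,\dots,k-1$, run the given algorithm on $\lambda_{\cP_l}$ to obtain a set $T_l$, and put $\cP_{l+1}=\cP_l\vee T_l$. Finally, find the part $P\in\cP_k$ with the largest $d(P)$, and replace $S$ by $S\triangle P$ if $d(P)>0$.

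To analyze the phase, note that $d$ is subadditive on disjoint subsets of $S$, and likewise of $S^c$. Therefore
\[
\Psi(\cP_l\vee O)\ge\Psi(\cP_0\vee O)=g(S\setminus O)+g(S\cap O)+g(S\cup O)+g(S\cup O^c)-4g(S).
\]
By symmetry, $g(S\cup O)=g(O^c\setminus S)$ and $g(S\cup O^c)=g(O\setminus S)$. So the four positive terms sum to at least $g(O^c)+g(O)=2M$. With $\Gamma=2M-4g(S)$, this says that $\max\lambda_{\cP_l}\ge\Gamma-\Psi(\cP_l)$. Hence
\[
\Gamma-\Psi(\cP_{l+1})\le(1-c)\big(\Gamma-\Psi(\cP_l)\big).
\]
Since $\Psi(\cP_0)=-2g(S)$, we have $\Gamma-\Psi(\cP_0)\le2M$. It follows that $\Psi(\cP_k)\ge\Gamma-2\epsilon M$.

If $g(S)<(1/2-\epsilon)M$, then $\Gamma>4\epsilon M$ and $\Psi(\cP_k)>2\epsilon M$. As $\cP_k$ has at most $2^{k+1}$ parts, the phase increases $g(S)$ by at least $\epsilon2^{-k}M$. The value never decreases. So $g(S)\ge(1/2-\epsilon)M$ after $\lceil2^{k-1}/\epsilon\rceil\le2^k/\epsilon$ phases.

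One evaluation of $\Psi(\cP_l\vee T)$ takes at most $2^{l+2}$ queries to $g$. Step $l$ uses at most $Q+1$ evaluations, including the one at $T_l$. Thus a phase takes at most $2^{k+2}(Q+1)$ queries, and the stated bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(a)]
We first show by induction on $m$ that $Q_m=2\cdot2^{50m}$ queries achieve the factor $1/4$ for connectivity functions on at most $2^{2^m}$ elements. For $m=0$, a singleton is optimal.

For $m\ge1$, place the elements in distinct cells of a square grid with side $2^{2^{m-1}}$. Restricting $g$ to unions of rows gives a connectivity function on the set of rows, and similarly for columns. By Lemma~\ref{lem:grid}, one of these two functions has maximum at least $\frac14\max g$. We run the algorithm for $m-1$ on both and keep the better answer. This achieves the factor $1/16$ with $2Q_{m-1}+2$ queries. Now apply Lemma~\ref{lem:boost} with $c=1/16$, $\epsilon=1/4$ and $k=22$, noting that $(15/16)^{22}<1/4$. We obtain the factor $1/4$ with at most $2^{48}(2Q_{m-1}+3)\le Q_m$ queries.

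Take $m=\lceil\log_2\log_2n\rceil$, so that $Q_m=O(\log^{50}n)$. Apply Lemma~\ref{lem:boost} once more, with $c=1/4$ and $k=\lceil\log_{4/3}(1/\epsilon)\rceil$. Since $4^k=O(\epsilon^{-5})$, we achieve the factor $1/2-\epsilon$ for connectivity functions with $O(\epsilon^{-6}\log^{50}n)$ queries.

For a nonnegative submodular $f$, run this algorithm on the connectivity function
\[
g(T)=f(T)+f(T^c)-f(\emptyset)-f([n]).
\]
Its output $S$ satisfies $f(S)+f(S^c)\ge(1/2-\epsilon)\max_T\big(f(T)+f(T^c)\big)$. The maximum on the right is at least $\OPT$, and it equals $2\,\OPT$ when $f$ is symmetric. We return the better of $S$ and $S^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(b)]
Consider an algorithm that makes at most $Q$ queries. First answer every query with $0$. If $2^{Q+1}<n$, then some two elements are separated neither by a query nor by the output. The cut function of the edge between them is consistent with the answers, and the output has value $0$.

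Next, answer each query $S$ with $|S|(n-|S|)/n^2$. Consider the vectors $w\in[-1,1]^n$ whose sum is zero on $[n]$, on every query, and on the output. A vertex $w$ of this polytope has at least $n-Q-2$ coordinates in $\{\pm1\}$. The directed cut function
\[
f(S)=\frac1{n^2}\sum_{i\in S,\ i'\notin S}(1+w_i)(1-w_{i'})
\]
is consistent with the answers, and its value on the output is at most $1/4$. For $O=\{i:w_i>0\}$, both $\sum_{i\in O}(1+w_i)$ and $\sum_{i\notin O}(1-w_i)$ are at least $\|w\|_1$. So $f(O)\ge\|w\|_1^2/n^2\ge1-2(Q+2)/n$. The factor $1/4+\epsilon$ therefore forces $2(Q+2)/n\ge4\epsilon/(1+4\epsilon)\ge2\epsilon$.
\end{proof}

\appendix

\section{Proofs of some known or folklore results}\label{app}

\subsection{The Reed--Muller gadget}

The function below is from \cite{CUV}. To bring its mean close to its maximum, we use the following theorem \cite{KKM}: every sequence of binary Reed--Muller codes with growing length and rate tending to $r\in(0,1)$ achieves capacity on the erasure channel under block decoding. That is, for fixed $\kappa>0$, the codeword is determined with probability $1-o(1)$ when each coordinate is revealed independently with probability $r+\kappa$.

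\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $d=2m+1$ be large, and take the ground set $\F_2^d$, so $N=2^d$. Let $P_r$ be the space of polynomial functions of degree at most $r$ over $\F_2$. Then $\dim P_m=N/2$. Let $\rho(S)$ be the dimension of the restriction of $P_m$ to $S$. This is a matroid rank function, so
\[
h(S)=\frac2N\big(\rho(S)+\rho(S^c)\big)-1
\]
is a connectivity function with values in $[0,1]$.

Let $\cD$ be the distribution of $S=\{u=1\}$ for a uniformly random $u\in P_3$. The dual code of $P_3$ is $P_{d-4}$, which has minimum distance $16$ \cite{MS}. Hence $\cD$ is $15$-wise independent. Let $Y_0$ and $Y_1$ be the subspaces of $P_m$ that vanish on $S$ and on $S^c$, respectively. Every $p\in P_{m-3}$ can be written as $(1+u)p+up\in Y_0+Y_1$. Therefore
\[
\frac N2\,h(S)=\dim P_m-\dim Y_0-\dim Y_1\le\dim P_m-\dim P_{m-3}\le3\binom dm ,
\]
and $\E_\cD[h]=O(1/\sqrt d)$.

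The code $P_m$ has rate $1/2$. By the theorem above, a random set of density $1/2+\kappa$ has rank $N/2$ with probability $1-o(1)$. We can couple it with a uniform set $R$ contained in it, so that they differ in $\kappa N$ elements in expectation. Each element changes the rank by at most $1$. So $\E[\rho(R)]\ge(1/2-\kappa-o(1))N$, and $\E_{\cU_N}[h]\ge1-4\kappa-o(1)$. Take $\kappa=\delta/8$ and $d$ large.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:continuation} and~\ref{lem:holder}}

\begin{proof}[Proof of Lemma~\ref{lem:continuation}]
Let $\varphi$ map the open unit disc conformally onto $\Omega$, with $\varphi(0)=0$, and let $\zeta=\varphi^{-1}(q)$. Write $g(\varphi(z))=\sum_la_lz^l$. Cauchy's estimate gives $|a_l|\le1$. Hence
\[
\Big|g(q)-\sum_{l\le K}a_l\zeta^l\Big|\le\frac{|\zeta|^{K+1}}{1-|\zeta|}\le\eta
\]
for large $K$. Since $\varphi(0)=0$, each $a_l$ is a linear combination of $g_0,\dots,g_l$ whose coefficients depend only on $\varphi$. Collect terms and take real parts.
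\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
Use induction on $m$, the case $m=0$ being trivial. Suppose $z_m$ occurs in $r\ge p$ of the functions. By H\"older's inequality and the monotonicity of $\ell_p$ norms, the product of these functions satisfies
\[
\sum_{z_m}\prod_au_a\le\prod_a\Big(\sum_{z_m}u_a^r\Big)^{1/r}\le\prod_a\Big(\sum_{z_m}u_a^p\Big)^{1/p}.
\]
Replace each such $u_a$ by $(\sum_{z_m}u_a^p)^{1/p}$. This removes $z_m$ and preserves $\|u_a\|_p$.
\end{proof}

\subsection{Exponentially many random sets suffice}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $w\in\R^n$, let $H_w=\{\sigma\in\{\pm1\}^n:w\cdot\sigma\ge\gamma\|w\|_1\}$. A uniform $\sigma$ lies in $H_w$ with probability at least $2^{-\gamma n-2}$. Indeed, it is enough that $\sigma$ matches the signs of the $\lceil\gamma n\rceil$ largest entries of $w$ in absolute value, and that the other entries contribute a nonnegative amount. There are only $2^{O(n^2)}$ distinct halfspaces in the cube, and $t\ge e^{\gamma n}$. So with high probability every $H_w$ contains some $\chi_j$. Assume this holds.

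Let $f$ be nonnegative submodular with $f(O)=\OPT$. Order the elements so that $O$ comes first, and let $w_i$ be the marginal value of $i$ with respect to its predecessors. Put $b=\frac12(f(\emptyset)+f([n]))\ge0$. Submodularity gives
\[
f(S)\ge f(\emptyset)+\sum_{i\in S}w_i=b+\tfrac12\,w\cdot x_S ,
\]
with equality at $S=O$. For $\chi_j\in H_w$, we have $w\cdot\chi_j\ge\gamma\,w\cdot x_O$. Therefore $f(A_j)\ge b+\gamma(\OPT-b)\ge\gamma\,\OPT$.
\end{proof}

\end{document}
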